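\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\rc}{\rho_{\mathrm{conv}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The optimal rate in Kolmogorov's uniform limit theorem\\ for quasi-infinitely divisible laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n$-fold convolutions of arbitrary probability laws on $\R^d$ are studied. We show that every such convolution is within $\exp\{-c(d)\sqrt{n\ln n}\}$ of a quasi-infinitely divisible law, uniformly over all convex sets, and that the order $\sqrt{n\ln n}$ of the exponent is optimal in every dimension. For infinitely divisible approximations the optimal rate on the line is $n^{-2/3}$, by Arak's theorem. We also find the optimal order of the exponent for approximation in total variation, in terms of the largest atom of the convolution.
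\end{abstract}

\section{Introduction}

Let $F$ be a probability law on $\R^d$ with characteristic function $f$, and let $F^{*n}$ be its $n$-fold convolution. The law $F$ is called \textit{quasi-infinitely divisible} if $F*F_2=F_1$ for some infinitely divisible laws $F_1$ and $F_2$. An equivalent condition (see \cite[Theorem 2.2]{BKL}) is that
\begin{equation}\label{Levy}
f(t)=\exp\biggl\{i\lng t,\gamma\rng-\tfrac12\lng t,Qt\rng+\int_{\R^d\setminus\{0\}}\Bigl(e^{i\lng t,x\rng}-1-\tfrac{i\lng t,x\rng}{1+|x|^2}\Bigr)\nu(dx)\biggr\},\quad t\in\R^d,
\end{equation}
where $\gamma\in\R^d$, $Q$ is a real symmetric matrix, and $\nu$ is a difference of two L\'evy measures. We write $\QQ_d$ for the class of all such laws. We write $\QQ_d^0$ for the subclass of laws with
\begin{equation}\label{Levy0}
f(t)=\exp\biggl\{i\lng t,\gamma\rng+\int_{\R^d}\bigl(e^{i\lng t,x\rng}-1\bigr)\nu(dx)\biggr\},\quad t\in\R^d,
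\end{equation}
where $\nu$ is a finite signed measure.

The systematic study of these laws began with the paper of Lindner, Pan, and Sato \cite{LPS}. Much of the later work is devoted to criteria for membership in $\QQ_d$. The lattice case was settled by Berger and Lindner \cite{BL}.

\begin{Theorem}\label{th_BL}
A law on $\Z^d$ belongs to $\QQ_d$ exactly when its characteristic function has no real zeros. If this is so, then \eqref{Levy0} holds with $\gamma\in\Z^d$ and with a finite signed measure $\nu$ on $\Z^d$.
\end{Theorem}

Alexeev and Khartov \cite{AK} proved that an arbitrary discrete law belongs to $\QQ_d$ exactly when $\inf_{t\in\R^d}|f(t)|>0$. Univariate laws with a non-zero discrete part were treated in \cite{BK} and \cite{Kh1}.

These criteria show that $\QQ_d$ is much wider than the class of infinitely divisible laws, and it is natural to ask how much better it approximates. So far this has been studied as a question of denseness. The class $\QQ_1$ is weakly dense among all univariate laws \cite{LPS}. The conjecture that the same holds for $d\ge2$ was disproved by Kutlu \cite{Kutlu}, who found a topological obstruction. Khartov \cite{Kh2} obtained both positive and negative results on denseness in total variation.

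The classical test of the approximating power of infinitely divisible laws is Kolmogorov's problem on sums of independent identically distributed terms with an arbitrary law. Let $\rho(F,G)$ be the uniform distance between the distribution functions of $F$ and $G$. Kolmogorov \cite{Kolm} proved that the distance from $F^{*n}$ to the infinitely divisible laws tends to zero uniformly in all univariate $F$. The true rate was found twenty-five years later by Arak \cite{Arak} (see \cite{AZ} for the history).

\begin{Theorem}\label{th_Arak}
There are absolute constants $c,C>0$ such that for all $n\ge1$
\[
c\,n^{-2/3}\le\sup_F\,\inf_D\,\rho(F^{*n},D)\le C\,n^{-2/3},
\]
where $F$ runs over all laws on $\R$ and $D$ runs over the infinitely divisible laws.
\end{Theorem}

A multivariate bound of order $n^{-1/3}$ is due to Presman \cite{Presman}. Related estimates on convex polyhedra were given by G\"otze and Zaitsev \cite{GZ}, who raised the question of passing to all convex sets. It has long been known that the accuracy of compound Poisson approximation can often be improved by allowing a signed $\nu$ in \eqref{Levy0}; see \v Cekanavi\v cius \cite{Cek} and the survey \cite{CN}. The approximating measures used there are signed in general. We know of no bound of this kind that is uniform in $F$ and decreases faster than every power of $n$.

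The aim of this article is to solve Kolmogorov's problem for the class $\QQ_d$, in every dimension and over all convex sets. We state the answer in Section 2. Section 3 contains the auxiliary theorems, the main one being an inequality for characteristic functions on connected sets. All proofs are collected in Section 4.

\section{Main results}

We denote by $\|\cdot\|$ the total variation norm of a signed measure and by $\delta_x$ the unit mass at $x$. We set
\[
\rc(F,G):=\sup\bigl\{|F(C)-G(C)|\colon\ C\subset\R^d\text{ is a convex Borel set}\bigr\}.
\]
Clearly, $\rho(F,G)\le\rc(F,G)\le\|F-G\|$.

\begin{Theorem}\label{th_main}
For every $d\ge1$ there are $c(d)>0$ and $n(d)$ such that for all $n\ge n(d)$
\[
e^{-6\sqrt{n\ln n}}\le\sup_F\inf_{D\in\QQ_d}\rho(F^{*n},D)\le\sup_F\inf_{D\in\QQ^0_d}\rc(F^{*n},D)\le e^{-c(d)\sqrt{n\ln n}},
\]
where $F$ runs over all probability laws on $\R^d$.
\end{Theorem}

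Thus, if the L\'evy measure may change sign while the approximation remains a probability law, the power rate of Theorem \ref{th_Arak} becomes a stretched exponential one. Nothing is assumed about the moments, the smoothness, or the support of $F$. The order of the exponent is the same for all dimensions, for both metrics, and for both classes $\QQ_d$ and $\QQ^0_d$. The lower bound comes from discrete non-lattice laws, and its source is the condition of separation from zero in the criterion of \cite{AK}.

We deduce Theorem \ref{th_main} from a result on total variation, in which the constants do not depend on $d$.

\begin{Theorem}\label{th_TV}
There are absolute positive constants $c_0$, $c_1$, $n_0$ with the following property. Let $d\ge1$, $n\ge n_0$, and $\ln n\le K\le c_0\sqrt{n\ln n}$.
\begin{enumerate}
\item[$(a)$] If $F$ is a law on $\R^d$ and $F^{*n}$ has an atom of mass at least $e^{-K}$, then for some $D\in\QQ_d^0$
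\[
\|F^{*n}-D\|\le\exp\Bigl\{-c_1\,\frac{n\ln n}{K}\Bigr\}.
\]
\item[$(b)$] If $K\ge4\ln n$, then there is a law $F$ on $\R^d$ such that $F^{*n}$ has an atom of mass at least $e^{-K}$ and for every $D\in\QQ_d$
\[
\|F^{*n}-D\|\ge\exp\Bigl\{-8\,\frac{n\ln n}{K}\Bigr\}.
\]
\end{enumerate}
\end{Theorem}

For example, an atom of mass $n^{-A}$ with a fixed $A\ge1$ gives the exponential accuracy $e^{-c_1n/A}$ for large $n$. The law $F$ in $(a)$ may have a continuous singular part. Some assumption on $F$ is necessary for total variation: inequality \eqref{lowerTV} below, with $k\to\infty$, shows that $\sup_F\inf_{D\in\QQ_d}\|F^{*n}-D\|\ge1$ for every $n$.

\section{Tools}

The general scheme follows Arak \cite{Arak}: either $F^{*n}$ is weakly concentrated, or $F$ has an arithmetic structure. In our setting, weak concentration allows us to round the summands, and the structure allows us to lift most of $F$ to a lattice $\Z^r$. There we remove the zeros of the characteristic function by changing it only where its modulus is not close to $1$. Such a change hardly affects the $n$-th power. The rank $r$ may be of order $\sqrt{n/\ln n}$, so we need the exact dependence on $r$. It is provided by the following inequality.

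\begin{Theorem}\label{th_conn}
Let $Y\subset\R^r$ be a finite set, let $w_y\ge0$ for $y\in Y$, and let
\[
\psi(t):=\sum_{y\in Y}w_y\bigl(1-\cos\lng t,y\rng\bigr),\quad t\in\R^r.
\]
For $\eta>0$ let $C_\eta$ be the connected component of the set $\{\psi<\eta\}$ that contains $0$. Then
\[
\sum_{y\in Y}w_y\min\Bigl\{1,\ \sup_{t\in C_\eta}\lng t,y\rng^2\Bigr\}\le 8r\eta.
\]
\end{Theorem}

For $r=1$ this is, up to the constant, the classical truncation inequality, which is proved by averaging $\psi$ over an interval. For $r\ge2$ the set $C_\eta$ need not be star-shaped, and we use a mountain pass argument instead. The consequence that we need is the following.

\begin{Theorem}\label{th_arg}
Let $G$ be a law on $\Z^r$ with finite support and characteristic function $g$. Let
\[
\eta:=\frac1{40(r+1)},\qquad \Omega:=\bigl\{\theta\in\R^r\colon |g(\theta)|>1-\eta\bigr\}.
\]
Then there are a point $\gamma$ of the support of $G$ and a continuous odd function $a\colon\Omega\to[-5,5]$, which is $2\pi$-periodic in each coordinate, such that
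\[
g(\theta)=|g(\theta)|\exp\bigl\{i\lng\theta,\gamma\rng+ia(\theta)\bigr\},\quad\theta\in\Omega.
\]
\end{Theorem}

The next theorem describes laws whose convolutions have a large atom. It is of the same type as Arak's inequalities \cite{AZ} and the inverse Littlewood--Offord theorems of Tao and Vu \cite{TV} and of Nguyen and Vu \cite{NV}. The greedy selection in the first step of its proof is borrowed from these works. For a $d\times r$ matrix $H$ and a signed measure $G$ on $\Z^r$ we denote by $HG$ the image of $G$ under the map $z\mapsto Hz$.

\begin{Theorem}\label{th_struct}
Let $n$ exceed a suitable absolute constant and let $\ln n\le K\le n^{2/3}$. Let $F$ be a law on $\R^d$ that has no atom of mass at least $0.99$, and suppose that $F^{*n}$ has an atom of mass at least $e^{-K}$. Then there are an integer $r$ and linearly independent vectors $b_1,\ldots,b_r\in\Z^r$ with
\[
1\le r\le \frac{50K}{\ln n},\qquad \Delta:=|\det(b_1,\ldots,b_r)|\le e^{171K},
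\]
such that
\[
F=0.99\,\delta_{x_0}*HG+0.01\,V.
\]
Here $x_0\in\R^d$, $H$ is a real $d\times r$ matrix, $V$ is a law on $\R^d$, and $G$ is a law on the finite set $\Z^r\cap\{\sum_is_ib_i\colon s_i\in[-n,n]\}$.
\end{Theorem}

The last tool shows that a small perturbation of a sum is not seen by convex sets if the summands give little mass to slabs. For a compact set $A\subset\R^d$ we put $h_A(c):=\max_{x\in A}\lng c,x\rng$.

\begin{Theorem}\label{th_convex}
Let $A=-A$ be a non-empty compact convex subset of $\R^d$, let $k:=(d+1)^2$, and let $\e>0$. Let $S=Z_0+Z_1+\ldots+Z_k$ be a sum of independent random vectors, where $Z_1,\ldots,Z_k$ are identically distributed. Suppose that
\[
\PP\bigl(|\lng c,\tfrac12(Z_1-Z_2)\rng|\le d\bigr)\le\e\quad\text{whenever}\quad h_A(c)=1.
\]
Then for every random vector $S'$ with $S'-S\in A$ and for every convex Borel set $C$
\[
\bigl|\PP(S\in C)-\PP(S'\in C)\bigr|\le\bigl(k^{d+1}\e\bigr)^{2^{-k}}.
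\]
\end{Theorem}

Its proof starts with decoupling, as in Costello, Tao, and Vu \cite{CTV}. Anti-concentration of sums on sets in convex position was studied by Fox, Kwan, and Spink \cite{FKS}.

\section{Proofs}

We write $\T^r:=\R^r/2\pi\Z^r$. On a compact group we always use the Haar probability measure, and $|U|$ denotes the measure of a set $U$.

\medskip
\textbf{Proof of Theorem \ref{th_conn}.} We let the weights decrease in time and show that the height of a certain mountain pass decreases with speed at least $1/4$. The deformation of paths is the usual one from critical point theory \cite{AR}. The evolution of the weights is a heat flow normalized by the current covariance matrix; a normalization of this kind appears in Eldan's stochastic localization \cite{Eldan}.

\textbf{1)} We may assume that $0\notin Y$. We define $w_y(u)$ for $u\ge0$, starting from $w_y(0)=w_y$. Let $E$ be the linear span of the vectors with positive weights. The operator
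\[
M_u:=\sum_yw_y(u)\,yy^T
\]
is invertible on $E$, and we let the positive weights satisfy
\begin{equation}\label{flow}
w_y'(u)=-w_y(u)\lng M_u^{-1}y,y\rng .
\end{equation}
The right-hand side is smooth as long as these weights stay positive, and the weights decrease. So the solution exists until one of them tends to zero. At this moment we discard the vectors with zero weights and continue with the remaining ones and their span. If no vector remains, all weights stay equal to zero. There are finitely many such moments, and the resulting functions $w_y(u)$ are continuous and non-increasing. Between these moments $\sum_yw_y'(u)=-\dim E\ge-r$. Setting $w_y^*:=w_y(4\eta)$ and $M_*:=M_{4\eta}$, we get
\begin{equation}\label{lost}
\sum_y(w_y-w_y^*)\le4r\eta.
\end{equation}
We will prove that
\begin{equation}\label{claim}
\lng M_*t,t\rng\le4\psi(t),\quad t\in C_\eta .
\end{equation}
This implies the theorem. Indeed, if $w_y^*>0$, then $y$ lies in the range of $M_*$. For $t\in C_\eta$ we then have $\lng t,y\rng^2\le\lng M_*t,t\rng\lng M_*^{-1}y,y\rng\le4\eta\lng M_*^{-1}y,y\rng$. Hence $\sum_yw_y^*\sup_{C_\eta}\lng t,y\rng^2\le4r\eta$, where the sum is over such $y$. It remains to add \eqref{lost}.

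\textbf{2)} For $0\le u\le4\eta$ we define
\[
\Phi_u(t):=\sum_yw_y(u)\bigl(1-\cos\lng t,y\rng\bigr)-\tfrac14\lng M_*t,t\rng .
\]
We call a continuous path $p\colon[0,1]\to\R^r$ \textit{admissible at time $u$} if $p(0)=0$ and $\Phi_u(p(1))<0$. Let $b(u)$ be the infimum of $\max_s\Phi_u(p(s))$ over such paths.

Suppose that \eqref{claim} fails. Since $C_\eta$ is open and connected, it contains a path admissible at time $0$, and therefore $b(0)<\eta$. The function $b$ is non-increasing, because $\Phi_u$ is non-increasing in $u$. It is non-negative, because $\Phi_u(0)=0$. We will show that
\begin{equation}\label{drop}
b(u'')\le b(u')-\tfrac14(u''-u')
\end{equation}
for every segment $[u',u'']\subset[0,4\eta]$ on which the set of vectors with positive weights does not change. By the monotonicity of $b$, this gives $b(4\eta)\le b(0)-\eta<0$, which is a contradiction.

\textbf{3)} Fix such a segment and the corresponding span $E$. Note that $E\ne\{0\}$, since $M_*\ne0$. The value $\Phi_u(t)$ depends only on the orthogonal projection of $t$ onto $E$, so we work in $E$. There $M_u\ge\lambda I$ for some $\lambda>0$ and all $u\in[u',u'']$. We set
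\[
R_u(t):=\sum_yw_y(u)\bigl(1-\cos\lng t,y\rng\bigr)yy^T,\qquad e_u(t):=\operatorname{tr}\bigl(M_u^{-1}R_u(t)\bigr)\ge0 .
\]
By \eqref{flow}, $\partial_u\Phi_u(t)=-e_u(t)$. Since $R_u(t)$ is non-negative definite, $R_u(t)\le e_u(t)M_u$. Also $M_*\le M_u$. So the Hessian of $\Phi_u$ satisfies
\[
\nabla^2\Phi_u(t)=M_u-R_u(t)-\tfrac12M_*\ge\bigl(\tfrac12-e_u(t)\bigr)M_u .
\]
The third derivatives of $\Phi_u$ are bounded uniformly in $t$ and $u$. Hence there is $\delta>0$ such that
\begin{equation}\label{convexity}
\Phi_u(t+h)\ge\Phi_u(t)+\lng\nabla\Phi_u(t),h\rng+\tfrac{\lambda}{16}|h|^2\quad\text{if}\quad e_u(t)\le\tfrac14,\ \ |h|\le2\delta .
\end{equation}
For $t=0$ this shows that $\Phi_u(h)\ge0$ when $|h|\le2\delta$. Thus the ends of an admissible path are more than $2\delta$ apart.

Let $t$ be a point at which $\Phi_u$ attains its maximum over an admissible path. The path contains a point $t+h$ with $|h|=\delta$, and $\Phi_u(t+h)\le\Phi_u(t)$. By \eqref{convexity}, either $e_u(t)>1/4$ or $|\nabla\Phi_u(t)|\ge\lambda\delta/16$. With $B:=64(\lambda\delta)^{-2}$ we have in both cases
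\begin{equation}\label{atmax}
e_u(t)+B|\nabla\Phi_u(t)|^2\ge\tfrac14 .
\end{equation}

Now take any path $p_{u'}$ admissible at time $u'$ and move it according to the equation
\[
\partial_up_u(s)=-B\,\nabla\Phi_u(p_u(s)),\quad u\in[u',u''].
\]
The vector field is globally Lipschitz in the space variable and vanishes at $0$. Moreover,
\[
\frac{d}{du}\,\Phi_u(p_u(s))=-e_u(p_u(s))-B|\nabla\Phi_u(p_u(s))|^2\le0 .
\]
So $p_u$ is admissible at time $u$. The last derivative is jointly continuous in $(u,s)$. Therefore the right derivative of the continuous function $u\mapsto\max_s\Phi_u(p_u(s))$ equals the maximum of this derivative over the maximizing values of $s$. By \eqref{atmax}, it is at most $-1/4$. Taking the infimum over the initial paths, we obtain \eqref{drop}.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{th_arg}.} \textbf{1)} For $\xi=(\theta,\alpha)\in\R^{r+1}$ and $z\in\Z^r$ we write $\xi(z):=\lng\theta,z\rng-\alpha$, and we put
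\[
\psi(\xi):=\sum_zG(\{z\})\bigl(1-\cos\xi(z)\bigr)=1-\operatorname{Re}\bigl(e^{-i\alpha}g(\theta)\bigr).
\]
Let $C$ be the component of $\{\psi<4\eta\}$ that contains $0$. Let $B$ be the set of points $z$ of the support of $G$ such that $|\xi(z)|\le1$ for all $\xi\in C$. Theorem \ref{th_conn} in $\R^{r+1}$ gives
\[
G(B)\ge1-32(r+1)\eta=\tfrac15 .
\]

Let $\theta(s)$, $s\in[0,1]$, be a path in $\Omega$, let $\alpha(s)$ be a continuous argument of $g(\theta(s))$, and let $\xi_s:=(\theta(s),\alpha(s))$. Then $\psi(\xi_s)=1-|g(\theta(s))|<\eta$. Since $\psi(\xi-\xi')\le2\psi(\xi)+2\psi(\xi')$, we get
\begin{equation}\label{inC}
\xi_s-\xi_0\in C,\quad s\in[0,1].
\end{equation}
So for any $\gamma\in B$ the argument of $g(\theta)e^{-i\lng\theta,\gamma\rng}$ changes by at most $1$ along any path in $\Omega$. Consequently, it does not change along a closed path in the image of $\Omega$ in $\T^r$. Thus on each component $O$ of this open subset of $\T^r$ the function $g(\theta)e^{-i\lng\theta,\gamma\rng}$ has a continuous argument $a$, with oscillation at most $1$.

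\textbf{2)} We now choose $\gamma$ so that $a$ can be made odd. Let $\mathcal M$ be the set of all $\omega\in\Z^{r+1}$ such that $2\pi\omega=\xi+\xi'$ with $\psi(\xi)<\eta$ and $\xi'-\xi\in C$. Let $\omega\in\mathcal M$ and $z\in B$, and suppose that the integer $\omega(z)$ is odd. Then $|\xi(z)-\pi\omega(z)|\le1/2$, so $\cos\xi(z)<0$. Hence
\[
G\bigl(\{z\in B\colon\omega(z)\text{ is odd}\}\bigr)\le\psi(\xi)<\eta .
\]
The residues of the elements of $\mathcal M$ modulo $2$ are spanned by at most $r+1$ of them, and $(r+1)\eta<G(B)$. So there is $\gamma\in B$ such that $\omega(\gamma)$ is even for all $\omega\in\mathcal M$. We fix this $\gamma$.

If $O\ne-O$, we choose on $O$ a branch of $a$ that takes a value in $[-\pi,\pi]$, and we set $a(\theta):=-a(-\theta)$ on $-O$. Then $|a|\le\pi+1<5$ on both components.

Let $O=-O$. Then $a(\theta)+a(-\theta)$ is a constant multiple of $2\pi$ on $O$. Join a point of $O$ to its opposite and lift this path to $\xi_s$ as in step \textbf{1)}, with $\alpha(s)=\lng\theta(s),\gamma\rng+a(\theta(s))$. Then $\xi_0+\xi_1=2\pi\omega$ with $\omega\in\Z^{r+1}$, and $\omega\in\mathcal M$ by \eqref{inC}. The constant equals $-\xi_0(\gamma)-\xi_1(\gamma)=-2\pi\omega(\gamma)\in4\pi\Z$. So $a$ becomes odd after adding a multiple of $2\pi$, and then $|a|\le1/2$ on $O$.\quad$\Box$

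\medskip
\textbf{Proof of Theorem \ref{th_struct}.} \textbf{1)} Let $pF_0$ be the discrete part of $F$, where $F_0$ is a law. The discrete part of $F^{*n}$ is $p^nF_0^{*n}$. Hence $p\ge e^{-K/n}\ge0.999$, and $F_0^{*n}$ has an atom of mass at least $e^{-K}$. Let $\mathcal T$ be the compact group of characters of the countable group generated by the atoms of $F_0$. Let $f_0(\chi):=\int\chi\,dF_0$ and
\[
U:=\bigl\{\chi\in\mathcal T\colon1-|f_0(\chi)|^2\le3K/n\bigr\}.
\]
By the Parseval identity, $e^{-2K}\le\int_{\mathcal T}|f_0|^{2n}\le|U|+e^{-3K}$. So $|U|\ge e^{-3K}$.

Let $Y$ be the difference of two independent vectors with the law $F_0$. Put $L:=\lfloor n^{1/4}\rfloor$ and $c_y(\chi):=\frac12(1+\operatorname{Re}\chi(y))\in[0,1]$. We have $\EE(1-c_Y)=\frac12(1-|f_0|^2)$. Hence for every event $\mathcal A$ of probability at least $0.001$
\begin{equation}\label{greedy}
\EE\bigl(c_Y(\chi)^L\mid\mathcal A\bigr)\ge1-1500LK/n\ge\tfrac34,\quad\chi\in U.
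\end{equation}
We choose vectors $y_1,y_2,\ldots$ one by one. Let $S_j$ be the set of all sums $\sum_{i\le j}\sigma_iy_i$ with $\sigma_i\in\{-1,0,1\}$, so that $S_0=\{0\}$. If $\PP(Y\notin S_j)\ge0.001$, then, by \eqref{greedy}, there is a value $y_{j+1}\notin S_j$ of $Y$ with
\[
\int_U\prod_{i\le j+1}c_{y_i}^L\ge\frac34\int_U\prod_{i\le j}c_{y_i}^L .
\]
Otherwise we stop. The chosen vectors satisfy no non-trivial relation with coefficients in $\{-1,0,1\}$. Therefore
\[
2^{-j}=\int_{\mathcal T}\prod_{i\le j}c_{y_i}\ge\int_U\prod_{i\le j}c_{y_i}^L\ge\bigl(\tfrac34\bigr)^je^{-3K}.
\]
So the procedure stops after $J\le8K$ steps, and
\begin{equation}\label{Ibound}
I:=\int_{\mathcal T}\prod_{j\le J}c_{y_j}^L\ge e^{-6K}.
\end{equation}
Since $\PP(Y\in S_J)>0.999$, there is $x_0$ with $F(x_0+S_J)\ge0.999\,p\ge0.99$. The assumption on the atoms of $F$ gives $J\ge1$.

\textbf{2)} We call $l\in\Z^J$ a \textit{short relation} if $\sum_jl_jy_j=0$ and $\max_j|l_j|\le L$. Let $\mathcal L$ be the set of integer points in the real linear span of the short relations. The group $\Z^J/\mathcal L$ is finitely generated and torsion-free, and we identify it with $\Z^r$. Let $z_1,\ldots,z_J$ be the images of the coordinate vectors; they generate $\Z^r$. The map $l\mapsto\sum_jl_jy_j$ vanishes on $\mathcal L$. So $y_j=Hz_j$ for some matrix $H$, and $r\ge1$ because $y_1\ne0$.

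The systems $(y_j)$ and $(z_j)$ satisfy the same integer relations with coefficients bounded by $L$. Expanding the product in \eqref{Ibound} into characters, we see that
\[
I=\int_{\T^r}\prod_{j\le J}\cos^{2L}\bigl(\tfrac12\lng\theta,z_j\rng\bigr)\,d\theta .
\]
Choose $b_1,\ldots,b_r$ among the $z_j$ so that $\Delta=|\det(b_1,\ldots,b_r)|$ is maximal. Keeping only the corresponding $r$ factors, we get $I\le\bigl(\binom{2L}{L}4^{-L}\bigr)^r\le L^{-r/2}$. By \eqref{Ibound}, $r\le12K/\ln L\le50K/\ln n$.

By Cramer's rule, the coordinates of each $z_j$ in the basis $(b_i)$ lie in $[-1,1]$. So every point of $S_J$ equals $Hz$ for some $z\in\Z^r$ whose coordinates are bounded by $J\le n$. Choosing one such $z$ for each point, we write the conditional law of $F$ on $x_0+S_J$ as $\delta_{x_0}*HG$. Then $F\ge0.99\,\delta_{x_0}*HG$, which defines $V$.

\textbf{3)} It remains to estimate $\Delta$. For $\theta\in\T^r$ let $\beta_j(\theta)\in[-\pi,\pi)$ be the residue of $\lng\theta,z_j\rng$ modulo $2\pi$, and let $N(\delta):=\{\theta\colon\max_j|\beta_j(\theta)|\le\delta\}$. Put $q:=\lfloor\sqrt L\rfloor$ and divide $\R^J$ into cubes by the grid $q^{-1}\Z^J$. We have $\cos^{2L}(\beta/2)\le e^{-q^2\beta^2/4}$ for $|\beta|\le\pi$, and $2\sum_{i\ge0}e^{-i^2/4}<5$. Hence the vector $(\beta_j(\theta))_{j\le J}$ falls into one of the cubes on a set of measure at least $5^{-J}I\ge e^{-19K}$. A translate of this set lies in $N(1/q)$, so $|N(1/q)|\ge e^{-19K}$.

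Taking a maximal family of disjoint translates of $N(1/q)$, we see that $\T^r$ can be divided into at most $e^{19K}$ measurable cells, each contained in a translate of $N(2/q)$. Let $m:=\lfloor q/2\rfloor$. We classify the points $\theta$ according to the cells that contain $\theta,m\theta,\ldots,m^8\theta$. Some class has measure at least $e^{-171K}$. If $\vartheta$ is a difference of two points of this class, then $m^i\vartheta\in N(4/q)$ for $i=0,\ldots,8$. Since $4m/q<\pi$, we have $\beta_j(m^{i+1}\vartheta)=m\beta_j(m^i\vartheta)$ for $i\le7$. So $|\beta_j(\vartheta)|\le4q^{-1}m^{-8}\le1/n$. We conclude that
\[
|N(1/n)|\ge e^{-171K}.
\]

Let $\theta\in N(1/n)$. For a short relation $l$, the sum $\sum_jl_j\beta_j(\theta)$ belongs to $2\pi\Z$ and its modulus is at most $JL/n<2\pi$. So the map $l\mapsto\sum_jl_j\beta_j(\theta)$ vanishes on $\mathcal L$, and there is $v\in\R^r$ with $\lng v,z_j\rng=\beta_j(\theta)$ for all $j$. Since the $z_j$ generate $\Z^r$, the image of $v$ in $\T^r$ is $\theta$. Thus $N(1/n)$ is covered by the image of the parallelepiped $\{v\colon\max_i|\lng v,b_i\rng|\le1/n\}$, whose volume is $(2/n)^r/\Delta$. Hence $e^{-171K}\le1/\Delta$.\quad$\Box$

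\medskip
\textbf{Proof of Theorem \ref{th_convex}.} If exactly one of $S$ and $S'$ lies in $C$, then $S+A$ meets both $C$ and its complement. By the inner regularity of the law of $(S,S')$, it suffices to estimate $\PP(S\in\Sigma)$ for a compact set $\Sigma$ such that $x+A$ meets both $C$ and its complement for every $x\in\Sigma$. Conditioning on $Z_0$ and shifting $C$ and $\Sigma$, we may assume that $Z_0=0$.

Let $(Z_i')$ be an independent copy of $(Z_i)$. Put $Y_i:=\frac12(Z_i-Z_i')$ and
\[
v_\sigma:=\tfrac12\sum_{i=1}^k(Z_i+Z_i')+\sum_{i=1}^k\sigma_iY_i,\quad\sigma\in\{-1,1\}^k.
\]
These are all the sums in which the $i$-th term is either $Z_i$ or $Z_i'$. Applying the Cauchy--Schwarz inequality once for each $i$, we get
\begin{equation}\label{decouple}
\PP(S\in\Sigma)^{2^k}\le\PP(v_\sigma\in\Sigma\text{ for all }\sigma).
\end{equation}

Suppose that the last event occurs. Split the indices into $d+1$ blocks of size $d+1$. The vectors $Y_i$ of a block are linearly dependent. So we can choose signs $\sigma_i$ and numbers $\lambda_i\in[0,1]$ such that, in each block, $\sum\lambda_i\sigma_iY_i=0$ and some $\lambda_i$ equals $1$. We fix this $\sigma$.

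For each $\sigma'\in\{-1,1\}^k$ take a point of $C$ in $v_{\sigma'}+A$, and let $C'\subset C$ be the convex hull of these points. Some point of $v_\sigma+A$ lies outside $C$, so it is strictly separated from the polytope $C'$. Thus for some $c\in\R^d$
\[
\lng c,v_\sigma\rng+h_A(c)>h_{C'}(c)\ge\max_{\sigma'}\lng c,v_{\sigma'}\rng-h_A(c).
\]
With $u_i:=\sigma_i\lng c,Y_i\rng$ this means that $\sum_i(|u_i|-u_i)<2h_A(c)$. Hence $h_A(c)>0$, and we normalize $c$ by $h_A(c)=1$. Then the sum of the negative parts of the $u_i$ is less than $1$. In each block $\sum\lambda_iu_i=0$, so $|u_i|\le1$ for an index with $\lambda_i=1$.

We have found $d+1$ indices with $|\lng c,Y_i\rng|\le1$. The corresponding vectors are linearly dependent. So they can be labelled $i_0,\ldots,i_d$ in such a way that the following two conditions hold:
\begin{enumerate}
\item[$(i)$] there is $c$ with $h_A(c)=1$ and $|\lng c,Y_{i_j}\rng|\le1$ for $j=1,\ldots,d$;
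\item[$(ii)$] $Y_{i_0}$ is a linear combination of $Y_{i_1},\ldots,Y_{i_d}$ with coefficients in $[-1,1]$.
\end{enumerate}
Now fix distinct indices $i_0,\ldots,i_d$. The conditions $(i)$ and $(ii)$ define a $\sigma$-compact set of values of the vectors. Fix values of $Y_{i_1},\ldots,Y_{i_d}$ that satisfy $(i)$, and fix one suitable $c$. Then $(ii)$ implies $|\lng c,Y_{i_0}\rng|\le d$, which has probability at most $\e$. By Fubini's theorem and summation over the indices, the right-hand side of \eqref{decouple} is at most $k^{d+1}\e$.\quad$\Box$

\medskip
We now turn to the main results.

\medskip
\textbf{Proof of Theorem \ref{th_TV}.} \textit{Part $(a)$.} We take $c_0:=10^{-5}$, and we assume throughout that $n$ exceeds a large absolute constant. If $F$ has an atom of mass at least $0.99$, then the series for the logarithm shows that $F\in\QQ_d^0$, and we take $D=F^{*n}$. Otherwise we apply Theorem \ref{th_struct} to $F$ and Theorem \ref{th_arg} to the resulting law $G$. Note that $r\le\sqrt n$. The assertion is invariant under shifts. So, after shifting $F$, $V$, and $G$, we may assume that
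\[
F=0.99\,HG+0.01\,V,\qquad g=|g|e^{ia}\ \text{ on }\Omega,
\]
and that the coordinates $s_i(z)$ of $z$ in the basis $(b_i)$ satisfy $|s_i(z)|\le2n$ on the support of $G$.

We use the coordinates $v_i:=\lng\theta,b_i\rng$ of $\theta\in\R^r$, so that $\lng\theta,z\rng=\sum_is_i(z)v_i$. Lipschitz constants will refer to the norm $|\theta|_*:=2n\sum_i|v_i|$. In this norm $g$ is $1$-Lipschitz. For $\mathcal I\subset\{1,\ldots,r\}$ we write $\partial_{\mathcal I}:=\prod_{i\in\mathcal I}\partial/\partial v_i$.

\textbf{1)} We first remove the zeros of $g$. Let $\ell$ be the continuous function that equals $0$ on $[0,1-\eta]$, equals $1$ on $[1-\eta/2,1]$, and is linear in between. We put
\[
\varphi_0:=|g|\exp\{i\,\ell(|g|)\,a\}\ \text{ on }\Omega,\qquad\varphi_0:=1-\eta\ \text{ outside }\Omega .
\]
This function is continuous and periodic, and $\varphi_0(-\theta)=\overline{\varphi_0(\theta)}$ because $a$ is odd. The function $a$ is locally $2$-Lipschitz and $|a|\le5$. So $\varphi_0$ is locally $(3+10/\eta)$-Lipschitz on $\Omega$. As it is constant outside $\Omega$, it is Lipschitz on $\R^r$ with the same constant. Hence $h:=\varphi_0-g$ is $(12/\eta)$-Lipschitz. Also $|h|\le2$, and $h=0$ where $|g|\ge1-\eta/2$.

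Fix a smooth even probability density $\kappa$ supported in $[-1,1]$, and let $\delta:=\eta^2/(200nr)$. Let $\tilde h$ be the convolution of $h$, in the variables $v_i$, with the kernel $\prod_i\delta^{-1}\kappa(v_i/\delta)$. We set $\varphi:=g+\tilde h$. The kernel is supported in $\{|\theta|_*\le\eta^2/100\}$, so $|\varphi-\varphi_0|\le\eta/8$. Since $|\varphi_0|=\max\{|g|,1-\eta\}$, we obtain
\begin{equation}\label{phi}
\varphi=g\ \text{ where }|g|>1-\tfrac\eta4,\qquad 0.9\le|\varphi|\le1-\tfrac\eta8\ \text{ elsewhere}.
\end{equation}
The function $\varphi$ is smooth and periodic, and $\varphi(-\theta)=\overline{\varphi(\theta)}$. So it is the Fourier transform of a finite real signed measure $\widetilde G$ on $\Z^r$.

\textbf{2)} Let us compare $\widetilde G^{*j}$ and $G^{*j}$ for $n/2\le j\le n$. We have $1/\delta=O(n^{5/2})$. Hence for non-empty $\mathcal I$
\[
|\partial_{\mathcal I}g|\le(2n)^{|\mathcal I|},\qquad|\partial_{\mathcal I}\varphi|\le(2n)^{|\mathcal I|}+2\Bigl(\delta^{-1}\int|\kappa'|\Bigr)^{|\mathcal I|}\le n^{3|\mathcal I|}.
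\]
By the Leibniz rule, $\partial_{\mathcal I}(\varphi^j)$ is a sum of $j^{|\mathcal I|}$ products, each having at least $j-r\ge n/4$ undifferentiated factors. The same is true for $g^j$. The difference $\varphi^j-g^j$ vanishes on the open set $\{|g|>1-\eta/4\}$. So \eqref{phi} gives, everywhere and for all $\mathcal I$,
\[
|\partial_{\mathcal I}(\varphi^j-g^j)|\le2n^{4r}e^{-n\eta/32}.
\]
We apply the Parseval identity to $\prod_i(1+\partial/\partial v_i)(\varphi^j-g^j)$ and get
\[
\sum_{z\in\Z^r}\bigl|(\widetilde G^{*j}-G^{*j})(\{z\})\bigr|^2\prod_{i=1}^r\bigl(1+s_i(z)^2\bigr)\le\bigl(2^{r+1}n^{4r}e^{-n\eta/32}\bigr)^2 .
\]
The lattice generated by the $b_i$ has $\Delta$ cosets in $\Z^r$, and $\sum_{l\in\Z}(1+(l+x)^2)^{-1}\le1+\pi$ for all real $x$. Hence $\sum_z\prod_i(1+s_i(z)^2)^{-1}\le5^r\Delta$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{powers}
\|\widetilde G^{*j}-G^{*j}\|\le\Delta^{1/2}n^{5r}e^{-n\eta/32},\quad n/2\le j\le n.
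\end{equation}

\textbf{3)} We next restore positivity by adding a small measure whose Fourier transform is supported near zero. The parallelepiped $\{\max_i|v_i|\le n^{-3}\}$ maps injectively into $\T^r$, because the $b_i$ are linearly independent integer vectors. Its image $N$ has measure $|N|=(\pi n^3)^{-r}\Delta^{-1}\ge n^{-4r}\Delta^{-1}$. We define a non-negative measure $R$ on $\Z^r$ by
\[
R(\{z\}):=\biggl(\frac1{|N|}\int_N\cos\lng\theta,z\rng\,d\theta\biggr)^2 .
\]
Then $R(\{0\})=1$ and $\|R\|=1/|N|$. The Fourier transform of $R$ is $|N|^{-2}\mathbf 1_N*\mathbf 1_N$. We put
\[
P:=R*\sum_{n/2\le j\le n}\bigl|\widetilde G^{*j}-G^{*j}\bigr| .
\]
Since $R\ge\delta_0$, we have $\widetilde G^{*j}+P\ge G^{*j}\ge0$ for $n/2\le j\le n$. If the Fourier transform $\widehat P(\theta)$ is not zero, then $\theta$ is congruent modulo $2\pi\Z^r$ to a point of norm $|\cdot|_*$ at most $4r/n^2\le1/n$. As $1/n<\eta/4$, it follows from \eqref{phi} that
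\begin{equation}\label{Psupp}
|\varphi(\theta)-1|\le1/n\quad\text{whenever}\quad\widehat P(\theta)\ne0 .
\end{equation}
By \eqref{powers}, the bounds of Theorem \ref{th_struct}, and the choice of $c_0$,
\begin{equation}\label{eps}
\e:=\|P\|\le\Delta^{3/2}n^{10r}e^{-n\eta/32}\le\exp\Bigl\{757K-\frac{n\ln n}{128000K}\Bigr\}\le\exp\Bigl\{-\frac{n\ln n}{256000K}\Bigr\}.
\end{equation}
In particular, $\e\le0.01$.

\textbf{4)} Let $p_j:=\binom nj0.99^j\,0.01^{n-j}$. Then $\sum_{j<n/2}p_j\le2^n\,0.01^{n/2}=5^{-n}$. We consider the non-negative measure
\[
W:=\sum_{n/2\le j\le n}p_j\,(\widetilde G^{*j}+P)\otimes\delta_{n-j}
\]
on $\Z^{r+1}$ and its transform
\[
w(\theta,\zeta):=\sum_{n/2\le j\le n}p_j\bigl(\varphi(\theta)^j+\widehat P(\theta)\bigr)\zeta^{n-j},\quad\theta\in\R^r,\ \ \zeta\in\mathbb C,\ \ |\zeta|\le1 .
\]
Let us show that $w$ has no zeros. Put $\alpha:=0.99\,\varphi(\theta)+0.01\,\zeta$ and $\beta:=0.99+0.01\,\zeta$. By \eqref{phi}, $|\varphi|\le1$ and $|\alpha|\ge1/2$. The binomial formula gives
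\[
\bigl|w(\theta,\zeta)-\alpha^n-\widehat P(\theta)\beta^n\bigr|\le2\cdot5^{-n}.
\]
If $\widehat P(\theta)\ne0$, then $|\beta/\alpha|\le1+2/n$ by \eqref{Psupp}. Thus in all cases
\[
|w(\theta,\zeta)-\alpha^n|\le\bigl(e^2\e+2(2/5)^n\bigr)|\alpha|^n<|\alpha|^n,
\]
and so $w(\theta,\zeta)\ne0$.

We apply Theorem \ref{th_BL} to the law $W/\|W\|$. For $|\zeta|=1$ it gives
\begin{equation}\label{Wrepr}
\frac{w(\theta,\zeta)}{\|W\|}=\zeta^{l_0}\exp\biggl\{i\lng\theta,z_0\rng+\sum_{(z,l)\in\Z^{r+1}}\lambda_{z,l}\bigl(e^{i\lng\theta,z\rng}\zeta^l-1\bigr)\biggr\},
\end{equation}
where $(z_0,l_0)\in\Z^{r+1}$ and the real numbers $\lambda_{z,l}$ are absolutely summable. For fixed $\theta$ the polynomial $w(\theta,\cdot)$ has no zeros in the closed unit disc. So it has a holomorphic logarithm in a neighbourhood of this disc. Comparing the winding numbers, we get $l_0=0$. Comparing the two continuous logarithms on the circle, we get $\sum_z\lambda_{z,l}e^{i\lng\theta,z\rng}=0$ for every $l<0$. Since $\theta$ is arbitrary, $\lambda_{z,l}=0$ for $l<0$. By the maximum principle, \eqref{Wrepr} then holds for all $|\zeta|\le1$.

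\textbf{5)} We define
\[
D':=\sum_{n/2\le j\le n}p_j\,\bigl(H(\widetilde G^{*j}+P)\bigr)*V^{*(n-j)},\qquad D:=D'/\|W\| .
\]
Then $D$ is a probability law with the characteristic function $w(H^Tt,\widehat V(t))/\|W\|$. By \eqref{Wrepr}, this function has the form \eqref{Levy0} with $\gamma=Hz_0$ and $\nu=\sum_{z}\sum_{l\ge0}\lambda_{z,l}\,\delta_{Hz}*V^{*l}$. So $D\in\QQ_d^0$. Since $F^{*n}=\sum_{j=0}^np_j\,(HG^{*j})*V^{*(n-j)}$, we have $\|D'-F^{*n}\|\le2\e+5^{-n}$. The normalization at most doubles this bound, so
\[
\|D-F^{*n}\|\le4\e+2\cdot5^{-n}.
\]
In view of \eqref{eps} and $K\ge\ln n$, this proves $(a)$ with $c_1=10^{-6}$.

\smallskip
\textit{Part $(b)$.} The first marginal of a law from $\QQ_d$ belongs to $\QQ_1$, and passing to marginals increases neither $\|\cdot\|$ nor $\rho$. So, placing $F$ on the first coordinate axis, we may assume that $d=1$. Let $k\ge4$, let $x_1,\ldots,x_k\in\R$ be linearly independent over $\mathbb Q$, and let $F_k$ be the uniform law on these points. We claim that for all $n\ge1$
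\begin{equation}\label{lowerTV}
\|F_k^{*n}-D\|\ge(1-2/k)^n\ge e^{-4n/k},\quad D\in\QQ_1 .
\end{equation}

Suppose that the first inequality fails, and let $D_0$ be the discrete part of $D$. Then $\|F_k^{*n}-D_0\|<(1-2/k)^n$, and in particular $D_0\ne0$. Let $\mathcal X$ be the group generated by the $x_j$ and the atoms of $D$. Let $\mathcal T$ be its compact group of characters, and let $h(\chi):=\int\chi\,dD_0$.

The function $h$ has no zeros on $\mathcal T$. This fact is due to Khartov \cite[Theorem 2]{Kh1}. We give a short proof, based on the same quotient as in \cite{AK} and \cite{Kh1}. By \eqref{Levy}, for real $t$ and $\tau$
\[
\frac{\widehat D(t)^2}{\widehat D(t+\tau)\widehat D(t-\tau)}=\exp\biggl\{Q\tau^2+2\int e^{itx}(1-\cos\tau x)\,\nu(dx)\biggr\}.
\]
As a function of $t$, this is the Fourier transform of a finite signed measure $\mu_\tau$. With $\chi_\tau(x):=e^{i\tau x}$ we therefore have $D*D=(\chi_\tau D)*(\chi_{-\tau}D)*\mu_\tau$. The discrete part of a convolution is the convolution of the discrete parts. Hence $|h(\chi)|^2\le\|\mu_\tau\|\,|h(\chi\chi_\tau)|$ for all $\chi\in\mathcal T$. So the zero set of $h$ is invariant under multiplication by every $\chi_\tau$. These characters are dense in $\mathcal T$ by Kronecker's theorem, and $h$ is continuous and not identically zero. Thus the zero set is empty.

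Choose $\mathbb Q$-linear functionals $l_1,\ldots,l_k$ on the rational span of $\mathcal X$ such that $l_j(x_j)=1$ and $l_j(x_i)=0$ for $i\ne j$. For $\theta\in\R^k$ the map $x\mapsto\exp\{i\sum_j\theta_jl_j(x)\}$ is a character of $\mathcal X$. Let $h_1(\theta)$ be the value of $h$ at this character. Then $h_1$ is continuous and has no zeros on $\R^k$. So its winding number along any closed path in $\R^k$ is zero. On the other hand,
\[
|h_1(\theta)-u(\theta)^n|<(1-2/k)^n,\quad\text{where}\quad u(\theta):=\frac1k\sum_{j=1}^ke^{i\theta_j}.
\]
Consider the closed path that goes from $0$ to $(2\pi,\ldots,2\pi)$ along the diagonal and returns to $0$ by decreasing the coordinates one at a time. On the diagonal $u(s,\ldots,s)=e^{is}$. On the way back $\operatorname{Re}u\ge1-2/k>0$. So $|u^n|\ge(1-2/k)^n$ on the whole path, and the winding number of $u^n$ is $n$. Then the winding number of $h_1$ is also $n$. This contradiction proves \eqref{lowerTV}.

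For $4\le k\le n$ the law $F_k^{*n}$ has at most $(n+1)^{k-1}\le n^k$ atoms. Take $k:=\lfloor K/\ln n\rfloor$. Then one of the atoms has mass at least $e^{-K}$. Since $k\ge K/(2\ln n)$, assertion $(b)$ follows from \eqref{lowerTV}.\quad$\Box$

\medskip
\textbf{Proof of Theorem \ref{th_main}.} The middle inequality is obvious.

\textit{Lower bound.} As above, we may assume that $d=1$. Let $D\in\QQ_1$ and $4\le k\le n$. The masses that $F_k^{*n}$ and $D$ give to a point differ by at most $2\rho(F_k^{*n},D)$. Both are probability laws, and the first has at most $n^k$ atoms. Hence
\[
\|F_k^{*n}-D\|=2\sum_x\max\bigl\{F_k^{*n}(\{x\})-D(\{x\}),\,0\bigr\}\le4n^k\rho(F_k^{*n},D).
\]
By \eqref{lowerTV}, $\rho(F_k^{*n},D)\ge\frac14\exp\{-4n/k-k\ln n\}$. For $k=\lceil\sqrt{n/\ln n}\,\rceil$ and large $n$ this is at least $e^{-6\sqrt{n\ln n}}$.

\textit{Upper bound.} Let $X_1,\ldots,X_n$ be independent vectors with a law $F$ and characteristic function $f$, and let $S$ be their sum. We assume that $n$ is large in terms of $d$ only. We set
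\[
k:=(d+1)^2,\qquad m:=\lfloor n/k\rfloor,\qquad K_0:=\frac{c_0\sqrt{n\ln n}}{12d^2k},\qquad K_1:=11d^2kK_0 .
\]
We write $S=Z_0+Z_1+\ldots+Z_k$, where $Z_1,\ldots,Z_k$ are the sums over disjoint blocks of $m$ terms. We will round the $X_j$ so finely that convex sets do not notice the change, and yet the rounded sum has a large atom.

\textbf{1)} Let $Y:=\frac12(Z_1-Z_2)$ and
\[
\Gamma:=\bigl\{c\in\R^d\colon\PP(|\lng c,Y\rng|\le1)\ge e^{-K_0}\bigr\},\qquad A:=\bigl\{x\in\R^d\colon|\lng c,x\rng|\le\tfrac1{2d}\text{ for all }c\in\Gamma\bigr\}.
\]
The set $\Gamma$ contains a neighbourhood of $0$. So $A$ is a symmetric compact convex set, possibly of lower dimension. If $h_A(c)=1$, then $c/d\notin\Gamma$. Thus the assumption of Theorem \ref{th_convex} holds with $\e=e^{-K_0}$.

\textbf{2)} We show that for some $x\in\R^d$
\begin{equation}\label{conc}
\PP(S\in x+2d^2nA)\ge e^{-K_1}.
\end{equation}
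Put $\psi:=1-|f|^2$. The characteristic function of $\lng c,Y\rng$ is $s\mapsto|f(sc/2)|^{2m}$. The function $y\mapsto\int_{-1}^1(1-|s|)e^{isy}\,ds$ is non-negative, and it is at least $0.9$ on $[-1,1]$. Hence
\[
\int_{-1}^1|f(sc/2)|^{2m}\,ds\ge0.9\,e^{-K_0},\quad c\in\Gamma .
\]
So for $c\in\Gamma$ the set $U_c:=\{s\in[-1,1]\colon\psi(sc/2)\le2K_0/m\}$ has Lebesgue measure at least $0.9e^{-K_0}-2e^{-2K_0}\ge e^{-2K_0}$.

Take any $c^{(1)},\ldots,c^{(d)}\in\Gamma$ and put $t(s):=\frac12\sum_js_jc^{(j)}$ for $s\in\R^d$. The function $\sqrt\psi$ is subadditive, because $2\psi(t)=\EE|1-e^{i\lng t,X_1-X_2\rng}|^2$. Therefore for $s\in\prod_jU_{c^{(j)}}$ we have $\psi(t(s))\le2d^2K_0/m\le1/2$, and hence $|f(t(s))|^{2n}\ge e^{-8d^2kK_0}$. Let $T$ be the difference of $S$ and its independent copy. Then
\begin{align*}
\EE\exp\biggl\{-\frac18\sum_{j=1}^d\lng c^{(j)},T\rng^2\biggr\}&=(2\pi)^{-d/2}\int_{\R^d}|f(t(s))|^{2n}e^{-|s|^2/2}\,ds\\
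&\ge(2\pi e)^{-d/2}e^{-2dK_0-8d^2kK_0}\ge2e^{-K_1}.
\end{align*}
Since $e^{-n^2/8}\le e^{-K_1}$, it follows that
\begin{equation}\label{box}
\PP\bigl(\max\nolimits_j|\lng c^{(j)},T\rng|\le n\bigr)\ge e^{-K_1}.
\end{equation}

Let $\Gamma'$ be a finite subset of $\Gamma$ that spans $\R^d$. Choose $c^{(1)},\ldots,c^{(d)}\in\Gamma'$ with the largest modulus of the determinant. Every $c\in\Gamma'$ is their linear combination with coefficients in $[-1,1]$. By \eqref{box}, the event $\{\max_{c\in\Gamma'}|\lng c,T\rng|\le dn\}$ has probability at least $e^{-K_1}$. Letting $\Gamma'$ increase to a countable dense subset of $\Gamma$, we obtain $\PP(T\in2d^2nA)\ge e^{-K_1}$. Conditioning on the independent copy of $S$ gives \eqref{conc}.

\textbf{3)} Let $d'\ge0$ be the dimension of the span of $A$. Choose $a_1,\ldots,a_{d'}\in A$ that span a parallelepiped of the largest $d'$-dimensional volume. Then
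\[
\Bigl\{\sum_is_ia_i\colon\sum_i|s_i|\le1\Bigr\}\subset A\subset\Bigl\{\sum_is_ia_i\colon s_i\in[-1,1]\Bigr\}.
\]
Complete these vectors to a basis of $\R^d$. Let $X_j'$ be obtained from $X_j$ by rounding its first $d'$ coordinates in this basis down to multiples of $1/(dn)$. Let $F'$ be the law of $X_j'$, and let $S':=\sum_jX_j'$. Then $S'-S\in A$, and Theorem \ref{th_convex} gives
\begin{equation}\label{round}
\rc\bigl(F^{*n},(F')^{*n}\bigr)\le\bigl(k^{d+1}e^{-K_0}\bigr)^{2^{-k}}.
\end{equation}

On the event in \eqref{conc}, the last $d-d'$ coordinates of $S'$ are fixed. Each of the first $d'$ coordinates is a multiple of $1/(dn)$ lying in a fixed interval of length $4d^2n+1$. So $S'$ takes at most $n^{3d}$ values on this event. Hence $(F')^{*n}$ has an atom of mass at least $n^{-3d}e^{-K_1}\ge e^{-K}$, where $K:=c_0\sqrt{n\ln n}$. By Theorem \ref{th_TV}$(a)$, there is $D\in\QQ_d^0$ with
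\[
\|(F')^{*n}-D\|\le\exp\bigl\{-(c_1/c_0)\sqrt{n\ln n}\bigr\}.
\]
Together with \eqref{round}, this gives $\rc(F^{*n},D)\le e^{-c(d)\sqrt{n\ln n}}$ for some $c(d)>0$ and all $n\ge n(d)$.\quad$\Box$

\end{document}
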